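\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{chern}{Chern's conjecture, pinching form}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Embedded Minimal Hypersurfaces near Chern's Second Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every sufficiently large $n$ we construct a closed embedded minimal hypersurface of the unit sphere $\Sp^{n+1}$ on which $S=|A|^2$ has maximum $\frac{28}{13}n+O(\sqrt n)$ and mean $(2+o(1))n$. Cartan's hypersurfaces with $S\equiv2n$ stop at $n=24$. In higher dimensions the first isoparametric value above $n$ is at least $3n$. Our examples show that the threshold in the upper-pinching problem of Li and Zhao nevertheless stays below $2.16\,n$, which is less than eight percent above the value $2n$ in Chern's conjecture. They lie near the zero set of a sum of many Cartan cubics, and are obtained from an expansion in $n^{-1/2}$ followed by mean curvature flow.
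\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed embedded hypersurface of a round sphere in $\R^{n+2}$, with position vector $X$ and unit normal $N$. We write $D$ for Euclidean derivatives and $\nabla$ for the connection of $M$. In a local orthonormal frame we put
\[
h_{ij}=\langle D_{e_i}e_j,N\rangle,\qquad H=\sum_i h_{ii},\qquad S=|A|^2=\sum_{i,j}h_{ij}^2,
\]
and we denote the principal curvatures by $\kappa_i$. The symbol $|\cdot|$ is the Hilbert--Schmidt norm, $\|\cdot\|$ is the operator norm, and $\E_M$ is the average over $M$.

Suppose that $M$ is minimal in $\Sp^{n+1}(1)$. By Simons~\cite{Simons}, Chern--do Carmo--Kobayashi~\cite{CDK} and Lawson~\cite{Lawson69}, the bound $S\le n$ leaves only the equator and the Clifford hypersurfaces. The next expected value is $2n$.

\begin{chern}
A closed minimal hypersurface of $\Sp^{n+1}(1)$ with $n\le S\le2n$ has $S\equiv n$ or $S\equiv 2n$.
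\end{chern}

Work on this question began with Peng--Terng~\cite{PT}. Ding--Xin~\cite{DX} found a gap above $n$ in all dimensions, and Lei--Xu--Xu~\cite{LXX} obtained the width $n/18$. For constant $S>n$, Li--Xu--Xu--Zhao~\cite{LXXZ} proved that $S>8n/5$.

Li and Zhao~\cite{LZ} showed that a properly embedded self-shrinker with $S<3/2$ is a hyperplane or a generalized cylinder, with no lower bound on $S$. They asked for a spherical counterpart \cite[Problem~4.3]{LZ}. The best constant in that problem is determined by
\[
S_*(n)=\inf_M\ \max_M S,
\]
where $M$ runs over the closed embedded minimal hypersurfaces of $\Sp^{n+1}(1)$ that are neither equators nor Clifford hypersurfaces. Cui--Wang~\cite{CW} deduced $S_*(n)>n$ from a gap for the first Jacobi eigenvalue. Li--Zhao~\cite{LZ2} proved $S_*(n)\ge n+2^{-40}n^{-8}$ for $n\ge3$ and announced the bound $n+10^{-6}$.

This paper concerns the upper bound. Cartan's hypersurfaces~\cite{Cartan} give $S_*(n)\le2n$, but only for $n=3,6,12,24$. When $n>24$, a minimal isoparametric hypersurface has $S\in\{0,n,3n\}$ \cite{Cartan,Munzner,Abresch}. This suggests that rigidity might extend to $3n$ in high dimensions. Many non-isoparametric examples are known, for instance those of Hsiang~\cite{Hsiang}, Lai--Wei~\cite{LW} and Zhang~\cite{Zhang}, but we know of none in these dimensions for which $\max S<3n$ has been shown. Our main result provides such examples, close to the value $2n$.

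\begin{theorem}\label{thm:main}
There are absolute constants $n_0$ and $C$ such that, for every $n\ge n_0$, there is a closed connected embedded minimal hypersurface $M_n\subset\Sp^{n+1}(1)$ with
\[
\Bigl|\max_{M_n}S-\frac{28}{13}\,n\Bigr|\le C\sqrt n .
\]
In particular $M_n$ is not isoparametric, and $S_*(n)\le\frac{28}{13}n+C\sqrt n$.
\end{theorem}

In the averaged sense, the examples reach the value $2n$ itself.

\begin{theorem}\label{thm:more}
As $n\to\infty$, the hypersurfaces $M_n$ have the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\kappa_i^2\le C\sqrt n$ for all $i$. Hence $\operatorname{Ric}\ge n-1-C\sqrt n$.
\item $\E_{M_n}|S-2n|=o(n)$ and $\Vol(M_n)/\Vol(\Sp^n(1))\to\sqrt3$.
\item The first eigenvalue of $-\Delta-S-n$ is $-(3+o(1))n$.
\item For large $n$ we have $\lambda_1(M_n)=n$, and the coordinate functions span the first eigenspace.
\end{enumerate}
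\end{theorem}

\begin{corollary}\label{cor}
Suppose that every closed embedded minimal hypersurface of $\Sp^{n+1}(1)$, other than the equators and the Clifford hypersurfaces, has first Jacobi eigenvalue at most $-2n-\delta_n$. Then $\delta_n\le(1+o(1))n$. The same holds for an inequality of the form $\E_MS\ge n+\delta_n$.
\end{corollary}

\begin{remark}
These results do not settle Chern's conjecture, and they give no new lower bound for $S_*(n)$. They bound what any upper-pinching theorem can achieve. Part (d) verifies Yau's first eigenvalue conjecture for the examples. Since $S$ is not constant on $M_n$, this is not covered by Chen's theorem~\cite{Chen}.
\end{remark}

The construction starts from a Cartan cubic $F$ on $\R^d$ and the sum $p=F(y_1)+\dots+F(y_k)$. A low-dimensional model is Lawson's surface $\xi_{2,2}$ \cite{Lawson70}, which has the symmetries of $\{\operatorname{Re}(z^3+w^3)=0\}$. For large $k$, the zero set of $p$ is nearly minimal, and on the unit sphere it satisfies
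\[
S\approx\frac{|D^2p|^2}{|Dp|^2}=\frac{2(d+2)}{\sum_i|y_i|^4}\le 2(d+2)k\approx\frac{2(d+2)}{d}\,n .
\]
The largest Cartan cubic has $d=26$, which gives $28/13$.

The difficulty is to remove the mean curvature while keeping pointwise control of $S$, in a problem whose cohomogeneity grows with $n$. We first make $H$ smaller than any prescribed power of $1/n$. This is possible because, on symmetric functions, the Laplacian is to leading order a vector field in two variables. We then apply the mean curvature flow, with estimates that lose only a fixed power of $n$.

Section~\ref{sec:prelim} collects the facts on Cartan cubics and proves the flow estimate. Section~\ref{sec:proof} constructs the approximate solutions and proves the theorems. Section~\ref{sec:concl} contains remarks and problems.

\section{Preliminaries}\label{sec:prelim}

From now on we work in $\Sp=\Sp^{n+1}(\sqrt n)$, whose Ricci curvature is $1$. Returning to the unit sphere multiplies $S$ by $n$. For a hypersurface $\Sigma\subset\Sp$ we put
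\[
J=\Delta_\Sigma+S+1,\qquad Q(w)=\int_\Sigma|\nabla w|^2-(S+1)w^2 .
\]

For $d=5$ and $d=26$, identify $\R^d$ with the trace-free Hermitian $3\times3$ matrices over the reals and the octonions, respectively. A multiple $F$ of the determinant satisfies Cartan's equations \cite{Cartan}
\[
|DF|^2=9|y|^4,\qquad\Delta F=0 .
\]
The polynomials invariant under $SO(3)$, respectively $F_4$, are generated by $|y|^2$ and $F$; see \cite{FK}. Cartan's equations imply $|F|\le|y|^3$ and $|D^2F|^2=18(d+2)|y|^2$. Write $\Gamma(f,g)=\langle Df,Dg\rangle$ and $e_{\alpha,\beta}=|y|^{2\alpha}F^\beta$. Then
\begin{equation}\label{eq:rules}
\begin{aligned}
\Delta e_{\alpha,\beta}&=2\alpha(2\alpha+6\beta+d-2)\,e_{\alpha-1,\beta}+9\beta(\beta-1)\,e_{\alpha+2,\beta-2},\\
\Gamma(e_{\alpha,\beta},e_{\alpha',\beta'})&=(4\alpha\alpha'+6\alpha\beta'+6\alpha'\beta)\,e_{\alpha+\alpha'-1,\beta+\beta'}\\
&\qquad+9\beta\beta'\,e_{\alpha+\alpha'+2,\beta+\beta'-2}.
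\end{aligned}
\end{equation}

We need a version of Hamilton's gradient estimate~\cite{Hamilton}.

\begin{lemma}\label{lem:hamilton}
Let $g(t)$ be metrics on a closed manifold with $\partial_tg+2\operatorname{Ric}\ge g$. If $\partial_tv=\Delta v$ and $0<v\le1$ for $t\ge0$, then
\[
(e^t-1)|\nabla v|^2\le v^2\log(1/v).
\]
\end{lemma}

\begin{proof}
Bochner's formula gives
\[
(\partial_t-\Delta)\frac{|\nabla v|^2}{v}=-\frac2v\Bigl|\nabla^2v-\frac{dv\otimes dv}{v}\Bigr|^2-\frac{(\partial_tg+2\operatorname{Ric})(\nabla v,\nabla v)}{v}\le-\frac{|\nabla v|^2}{v}.
\]
Also $(\partial_t-\Delta)(v\log(1/v))=|\nabla v|^2/v$. So $(e^t-1)|\nabla v|^2/v-v\log(1/v)$ is a subsolution of the heat equation, and it is nonpositive at $t=0$.
\end{proof}

In the next statement, $\Sigma\subset\Sp$ is a closed connected hypersurface invariant under $-I$ and under a compact group $G\subset O(n+2)$. Its normal is $G$-equivariant and satisfies $N(-X)=N(X)$. Let $\cO$ be the space of smooth odd $G$-invariant functions on $\Sigma$. Note that $H\in\cO$.

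\begin{proposition}\label{prop:flow}
For each $b\ge1$ there are $K_0$ and $n_1$ with the following property. Suppose that $n\ge n_1$ and that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $S\le5/2$, $\|A\|\le1/10$, and $|\nabla^jA|\le n^b$ for $j\le3$;
\item $Q(w)\ge n^{-3/2}\int_\Sigma w^2$ for all $w\in\cO$;
\item $|H|\le n^{-K_0}$.
\end{enumerate}
Then there is a minimal immersion $X_\infty:\Sigma\to\Sp$ for which $X$, $S$ and $\|A\|$ differ pointwise from their original values by $O(n^{-2})$. The metric and the volume element change by factors $1+O(n^{-2})$.
\end{proposition}

\begin{proof}
Run the flow $\partial_tX=HN$ in $\Sp$. It preserves the symmetries, and
\begin{gather*}
\partial_tg=-2HA,\qquad \partial_td\mu=-H^2d\mu,\qquad\partial_tH=JH,\\
\partial_th^i_j=\nabla^i\nabla_jH+H(h^i_mh^m_j+\delta^i_j/n).
\end{gather*}
Put $h(t)=\max|H|$, $h_0=h(0)$ and $\gamma=n^{-2}$. Let $[0,T)$ be the maximal interval on which the flow exists and
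\begin{equation}\label{eq:boot}
h(t)\le1,\qquad\int_0^t\bigl(h+\max|\nabla^2H|\bigr)\le n^{-2}.
\end{equation}
On this interval all the comparisons in the conclusion hold. Consequently $S+1\le4$, and $Q_t(w)\ge\gamma\int w^2$ on $\cO$. The Gauss equation $\operatorname{Ric}=\frac{n-1}ng+HA-A^2$ gives $\operatorname{Ric}\ge g/2$ and $\partial_tg+2\operatorname{Ric}\ge g$. By Myers' theorem the diameter is at most $C\sqrt n$. Since $\frac d{dt}\int H^2\le-2Q_t(H)$, we have
\begin{equation}\label{eq:L2}
\E_{\Sigma_t}H^2\le2h_0^2e^{-2\gamma t}.
\end{equation}

We convert this into a pointwise bound. Let $L=2\log n$, and fix $t$ with $t+L<T$ and $h(t)>0$. Let $v$ solve the heat equation from time $t$ with initial value $|H|/h(t)$. The maximum principle gives $|H|\le n^8h(t)\,v$ at time $t+L$.

Apply Lemma~\ref{lem:hamilton}, approximating the initial value by smooth positive functions. At time $t+L$, the oscillation of $\sqrt{\log(1/v)}$ is at most $C\sqrt n/\sqrt{n^2-1}\le1$. Hence $\max v\le e\,(\min v)^{1/2}$. The integral of $v$ does not increase, so \eqref{eq:L2} gives $\min v\le3h_0e^{-\gamma t}/h(t)$. Therefore
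\[
h(t+L)\le5n^8\bigl(h(t)\,h_0e^{-\gamma t}\bigr)^{1/2}.
\]
Since $h\le n^8h_0$ up to time $L$, induction yields
\begin{equation}\label{eq:sup}
h(t)\le n^{20}h_0e^{-\gamma t}\qquad(0\le t<T).
\end{equation}

Next, $(\partial_t-\Delta)\nabla^jA$ is a sum of contractions of $\nabla^{j_1}A\otimes\nabla^{j_2}A\otimes\nabla^{j_3}A$ with $j_1+j_2+j_3=j$, and of terms linear in $\nabla^jA$; see \cite{Huisken}. The number of terms depends only on $j$, and each contraction costs at most a fixed power of $n$. Thus, if the derivatives of order less than $j$ are bounded by powers of $n$, then
\[
(\partial_t-\Delta)|\nabla^jA|^2\le-2|\nabla^{j+1}A|^2+\Lambda_j(1+|\nabla^jA|^2),
\]
where $\Lambda_j$ is a power of $n$. Apply the maximum principle to $|\nabla^jA|^2+\Lambda_j|\nabla^{j-1}A|^2$ for $j=1,2,3$ in turn. This gives $|\nabla^3A|\le n^{b'}$ on $[0,T)$, with $b'$ depending only on $b$.

Along each complete geodesic apply the Landau--Kolmogorov inequality $\sup|f''|\le C(\sup|f|)^{1/3}(\sup|f'''|)^{2/3}$ to $H$. We obtain $|\nabla^2H|\le n^{b''}h^{1/3}$, again with $b''$ depending only on $b$. By \eqref{eq:sup}, both bounds in \eqref{eq:boot} improve by a factor $2$ once $K_0$ is large. The curvature stays bounded, so $T=\infty$.

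For fixed $n$, all derivatives of $A$ are bounded in time and $H$ decays exponentially. By interpolation the flow converges smoothly to a minimal immersion.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Write $n+2=26k+5l$ with $0\le l\le25$, which is possible for all large $n$. Let
\[
X=(y,z)=(y_1,\dots,y_k,z_1,\dots,z_l),\qquad y_i\in\R^{26},\quad z_i\in\R^5 .
\]
Let $G$ be generated by the groups $F_4$ and $SO(3)$ of the individual blocks, and by permutations of blocks of equal size. The power sums
\[
Y_{\alpha\beta}=\sum_ie_{\alpha,\beta}(y_i),\qquad Z_{\alpha\beta}=\sum_ie_{\alpha,\beta}(z_i)
\]
are $G$-invariant and have degree $2\alpha+3\beta$. The odd $G$-invariant polynomials of degree at most $3$ are spanned by $p_1=Y_{01}$ and $p_2=Z_{01}$. With a parameter $a\in[1,2]$, put
\[
\varepsilon=k^{-1/2},\quad p=p_1+ap_2,\quad u=Y_{20}+a^2Z_{20},\quad r=u^{1/4},\quad\tau=\varepsilon|y|^2 .
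\]
Then $r$ is a norm with $r\le\sqrt2\,|X|$, and
\begin{equation}\label{eq:p}
\Delta p=0,\quad|Dp|^2=9u,\quad|D^2p|^2=504|y|^2+126a^2|z|^2,\quad\tau^2\le u .
\end{equation}
We work in the cone $U=\{X\ne0:|p|<2r^3\}$, with the level-set minimal surface operator
\[
\cM(P)=\Delta P-\frac{\Gamma(P,\Gamma(P,P))}{2\,\Gamma(P,P)} .
\]
Fix an integer $K\ge4$. Constants may depend on $K$ but not on $n$, and $o(1)$ refers to $n\to\infty$.

\subsection*{The approximate solution}

\begin{lemma}\label{lem:formal}
For large $n$ there is a smooth, odd, $G$-invariant function $P$ on $U$, homogeneous of degree $3$ and smooth in $a$, with the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item We have
\[
|P-p|\le C\varepsilon r^3,\quad |D(P-p)|\le C\varepsilon r^2,\quad |D^2(P-p)|\le C\varepsilon|X|,
\]
as well as $\|D^2P\|\le Cr$ and $|D\partial_aP|\le Cr^2$. Each partial derivative of $P$ of order $j\le5$ is $O(r^{3-j})$.
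\item On $\{P=0\}$ we have $\cM(P)=\lambda\,p_2r^{-2}+E$. Here $\lambda$ is independent of $X$, and $E$ is a function on $U$ with $|E|+|\partial_aE|+r|DE|\le C\varepsilon^Kr$.
\item $\lambda=-c_*\varepsilon\,a(22a^2-64)+O(\varepsilon^2)$ in $C^1([1,2])$, with an absolute constant $c_*>0$.
\item $|\partial_aP-p_2|\le C(\varepsilon|z|^3+\varepsilon^2r^3)$.
\item $P$ vanishes wherever $z=0$ and $F(y_i)=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: an algebra of functions.} By a \emph{generator} we mean a $Y_{\alpha\beta}$ of degree at least $3$ other than $Y_{20}$, or a $Z_{\alpha\beta}$ of degree at least $2$. We treat the generators, $\tau$ and $u$ as independent variables, with $\tau$ of degree $2$ and $u$ of degree $4$.

Let $\cG_w$ consist of the functions $u^{w/4}\phi(\tau/\sqrt u,a)$ with $\phi$ smooth on $[0,1]\times[1,2]$. Let $\cR_w$ consist of the finite sums of terms $g\,m$, where $m$ is a monomial in the generators and $g\in\cG_{w-\deg m}$. Such a sum is \emph{odd} if all its monomials have odd degree. The only monomials of odd degree less than $5$ are $p_1$ and $p_2$.

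We compute $\Delta$ and $\Gamma$ by the chain rule and \eqref{eq:rules}, substituting $Y_{20}=u-a^2Z_{20}$. Negative powers of $\varepsilon$ occur only in
\[
\Delta\tau=52\,\varepsilon^{-1},\qquad\Delta u=112\,\varepsilon^{-1}\tau+28a^2Z_{10}.
\]
Indeed, $\Delta p_1=0$, the other $Y$-generators have degree at least $5$, $\Gamma(\tau,\tau)=4\varepsilon\tau$, and $\Gamma(\tau,Y)=2\varepsilon(\deg Y)Y$. Therefore
\[
\Delta=\varepsilon^{-1}\cT+\mathcal D,\qquad\cT=52\,\partial_\tau+112\,\tau\,\partial_u .
\]
The operations $\mathcal D$ and $\Gamma$ are polynomial in $\varepsilon$. Their coefficients map $\cR_w$ to $\cR_{w-2}$ and $\cR_w\times\cR_{w'}$ to $\cR_{w+w'-2}$, respect parity, and do not depend on $k$.

\emph{Step 2: inverting $\cT$.} The flow of $\cT$ is
\[
\tau_t=\tau+52t,\qquad u_t=u+112\tau t+2912t^2 .
\]
For $t\ge0$ it preserves the region $0\le\tau\le\sqrt u$, and $I=u-\frac{14}{13}\tau^2$ is a first integral. If $g\in\cG_w$ with $w<-2$, put
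\[
\cT^{-1}g=-\int_0^\infty g(\tau_t,u_t)\,dt .
\]
Near $u=1$ the integrand and all its derivatives in $(\tau,u,a)$ are $O((1+t)^{w/2})$. Hence $\cT^{-1}g\in\cG_{w+2}$ and $\cT\cT^{-1}g=g$.

In the borderline case $g\in\cG_{-2}$, let $\ell(g)$ be the value of $g$ at $(\tau,u)=(\sqrt{13/14},1)$, where $I$ has a simple zero. Then $g-\ell(g)u^{-1/2}=I\tilde g$ with $\tilde g\in\cG_{-6}$, so
\begin{equation}\label{eq:border}
g=\ell(g)\,u^{-1/2}+\cT\bigl(I\,\cT^{-1}\tilde g\bigr).
\end{equation}

\emph{Step 3: the recursion.} We seek
\[
P=p+\sum_{j=1}^K\varepsilon^jq_j,\qquad c=\sum_{j=0}^{K-1}\varepsilon^jc_j,\qquad\lambda=\sum_{j=0}^{K-1}\varepsilon^j\lambda_j(a),
\]
with $q_j\in\cR_3$ odd and $c_j\in\cG_{-2}$. Since $\Gamma(P,P)=9u+O(\varepsilon)$, the expression
\[
E=\cM(P)-cP-\lambda p_2u^{-1/2}
\]
expands in nonnegative powers of $\varepsilon$. The coefficient of $\varepsilon^j$ is
\[
\cT q_{j+1}-c_jp-\lambda_jp_2u^{-1/2}+B_j,
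\]
where $B_j\in\cR_1$ is odd and is determined by the earlier choices. Write
\[
B_j=g'p+gp_2+\sum_{\deg m\ge5}g_mm,\qquad g,g'\in\cG_{-2},\quad g_m\in\cG_{1-\deg m}.
\]
By Step 2 and \eqref{eq:border}, the coefficient vanishes for
\[
c_j=g',\qquad\lambda_j=\ell(g),\qquad q_{j+1}=-I(\cT^{-1}\tilde g)\,p_2-\sum_m(\cT^{-1}g_m)\,m .
\]
We make this choice for $j=0,\dots,K-1$.

\emph{Step 4: the first two orders.} Put $m_5=Y_{11}+a^3Z_{11}$. Then $\Gamma(p,u)=12m_5$, so $B_0=-6m_5/u$. Thus $c_0=\lambda_0=0$ and
\[
q_1=g_1m_5,\qquad g_1=-6\int_0^\infty\frac{dt}{u_t}<0 .
\]
Let $\mathcal I$ be the ideal generated by the generators of degree at least $5$. By \eqref{eq:rules}, $\Gamma(f,\cdot)$ preserves $\mathcal I$ for every $f$. Both $q_1$ and $\Gamma(p,u)$ lie in $\mathcal I$. Hence, modulo $\mathcal I$, the nonlinear part of $\cM$ contributes nothing to $B_1$, and
\[
B_1\equiv g_1\Delta m_5=g_1(64p_1+22a^3p_2)=64g_1p+a(22a^2-64)g_1p_2 .
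\]
This proves (c), with $c_*=-\ell(g_1)$.

\emph{Step 5: estimates.} Only finitely many variables occur. On $U$, each variable $v$ of degree $j$ satisfies
\[
|v|\le Cr^j,\quad|Dv|\le Cr^{j-1},\quad\|D^2v\|\le Cr^{j-2},\quad|D^2v|\le Cr^{j-3}|X|,
\]
and each of its partial derivatives of order $i$ is $O(r^{j-i})$. For the $Z$'s this holds because $l\le25$. For $u$ and the $Y$'s of degree at least $5$, use $\sum_i|y_i|^q\le r^q$ for $q\ge4$. For $p_1$, use the definition of $U$ and \eqref{eq:p}. For $\tau$, note that $|D\tau|^2=4\varepsilon\tau$ and $|D^2\tau|=2\sqrt{26}$. The chain rule now gives (a).

The normalized variables $v/r^{\deg v}$ range over a fixed compact set. By Step 3, $E/r$ is $\varepsilon^K$ times a smooth function of these variables, $a$ and $\varepsilon$. This gives (b). Next, $\partial_aq_j=O(r^3)$ for all $j$, while $|z|\le Cr$ gives
\[
\partial_aq_1=3a^2Z_{11}g_1+2aZ_{20}\,m_5\,\partial_ug_1=O(|z|^3).
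\]
This proves (d). Finally, every odd monomial contains a power sum with $\beta$ odd, which proves (e).
\end{proof}

By Lemma~\ref{lem:formal}(c) we can fix $a=\sqrt{32/11}+O(\varepsilon)$ so that
\begin{equation}\label{eq:a}
\lambda=0,\qquad\partial_a\lambda=-(128c_*+o(1))\,\varepsilon .
\end{equation}
Define
\[
\Sigma=\{X\in U\cap\Sp:P=0\},\qquad s=\frac{|D^2p|^2}{|Dp|^2}=\frac{56|y|^2+14a^2|z|^2}{u}.
\]
On $\Sp$ the Cauchy--Schwarz inequality gives $u\ge n^2/(k+l)\ge n$. Hence
\begin{equation}\label{eq:s}
r\ge n^{1/4},\qquad s\le\frac{56(k+l)}n=\frac{28}{13}+O(n^{-1}),\qquad|Ds|\le\frac Cr .
\end{equation}

\subsection*{Geometry of the approximate solution}

\begin{lemma}\label{lem:geom}
The set $\Sigma$ is a closed embedded hypersurface with the symmetries required in Proposition~\ref{prop:flow}. It satisfies
\[
\|A\|\le Cn^{-1/4},\qquad|H|\le C\varepsilon^K,\qquad S=s+O(n^{-1/2}),
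\]
and $\max_\Sigma s=\frac{28}{13}+O(n^{-1})$. There is an absolute constant $b$, independent of $K$, such that $|\nabla^jA|\le n^b$ for $j\le3$ and large $n$.
\end{lemma}

\begin{proof}
On $\Sigma$ we have $|p|\le C\varepsilon r^3$, so $\Sigma$ is compact. Also $|DP|=3r^2(1+O(\varepsilon))$, and $\langle DP,X\rangle=3P=0$. Thus $\Sigma$ is smooth, $N=DP/|DP|$ is even, and $A$ is the restriction of $-D^2P/|DP|$ to $T\Sigma$. In particular $\|A\|\le C/r$. Since $D^2P(X,X)=6P=0$,
\begin{equation}\label{eq:H}
H=-\frac{\cM(P)}{|DP|}=-\frac{\lambda p_2r^{-2}+E}{|DP|}.
\end{equation}
With \eqref{eq:a} this bounds $H$.

Removing the directions $X$ and $N$ changes $|D^2P|^2$ by $O(r^2)$. Therefore $S=s(1+O(\varepsilon))+O(r^{-2})$. By Lemma~\ref{lem:formal}(e), $\Sigma$ contains a point with $z=0$ and all $|y_i|$ equal. There $s=56k/n$, and \eqref{eq:s} gives the value of $\max_\Sigma s$.

Finally, the partial derivatives of $DP/|DP|$ up to order $4$ are bounded, by Lemma~\ref{lem:formal}(a). For $j\le3$, the tensor $\nabla^jA$ is a universal sum of contractions of these derivatives and those of $X/\sqrt n$. Its norm is thus at most $C$ times an absolute power of $n$.
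\end{proof}

For fixed $R\ge1$, let $T_R$ be the image of $\Sigma\times[-R,R]$ under
\[
\Psi(X,t)=\cos(t/\sqrt n)\,X+\sqrt n\,\sin(t/\sqrt n)\,N(X).
\]

\begin{lemma}\label{lem:tube}
For fixed $R$ and large $n$, the following hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Psi$ is an embedding. It pulls back the metric of $\Sp$ to within a factor $1+o(1)$ of the product metric, and its Jacobian is $(1+o(1))e^{-(1+s(X))t^2/2}$, uniformly.
\item $\Sigma$ is connected.
\item $\Vol(\Sigma)/\Vol(\Sp)\to\sqrt{3/(2\pi)}$. In the normalized measure of $\Sigma$ we have $u/k\to728$ and $s\to2$. Moreover $\E_\Sigma|z|^j\le C_j$ and $\E_\Sigma r^j\le C_jk^{j/4}$.
\item If $l\ge1$, there is $c_0>0$ such that $\{|p_2|\ge c_0,\ u\le2000k\}$ has normalized measure at least $c_0$ in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $X\in\Sigma$, the Euclidean ball of radius $3R$ about $X$ lies in $U$, and $r=(1+o(1))r(X)$ on it. If $X'\in\Sigma$ lies in this ball, Taylor's formula for $P$ gives
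\[
|\langle N(X),X'-X\rangle|\le Cr^{-1}|X'-X|^2 .
\]
So for $X'\ne X$ and $|t|\le R$,
\[
\langle\Psi(X,t),X-X'\rangle\ge\bigl(\tfrac12\cos(t/\sqrt n)-CR/r\bigr)|X-X'|^2>0 .
\]
Thus $X$ is the unique point of $\Sigma$ nearest to $\Psi(X,t)$, and $\Psi$ is injective. Its differential multiplies the principal directions by $\cos(t/\sqrt n)-\sqrt n\,\kappa_i\sin(t/\sqrt n)$. The logarithm of the product of these factors is $-t^2/2-tH-St^2/2+o(1)$, since $\|A\|\to0$.

(b) By (a), two components would be at distance $\delta\ge1$. Apply the second variation formula to a shortest geodesic between them, with parallel variation fields, as in Frankel's theorem~\cite{Frankel}. It gives $\delta\le2\max|H|$, a contradiction.

(c) The uniform measure on $\Sp$ is the law of $\sqrt n\,\xi/|\xi|$, where $\xi$ is a standard Gaussian vector. By the law of large numbers, $u/k\to26\cdot28=728$ and $s\to2$ in measure on $\Sp$. Gaussian moments give
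\begin{equation}\label{eq:moments}
\E_\Sp|z|^j\le C_j,\qquad\E_\Sp r^j\le C_jk^{j/4},\qquad C^{-1}k\le\E_\Sp p_1^2\le Ck .
\end{equation}

Consider a point of $\Sp$ with $u\le1000k$ and $|p|\le Rr^2$. There $|P|\le(R+o(1))r^2$, and the spherical gradient of $P$ has length $(3+o(1))r^2$. The Hessian of $P$ is $O(r)$ within distance $R$. So $P$ vanishes within distance $R$, and the point lies in $T_R$. By Chebyshev's inequality,
\begin{equation}\label{eq:cover}
\Vol(T_R)\ge\bigl(1-CR^{-2}-o(1)\bigr)\Vol(\Sp).
\end{equation}
With (a), this shows that $\Vol(\Sigma)/\Vol(\Sp)$ is bounded above and below.

The functions $r$ and $|z|$ change by at most $2$ along normal segments of length $1$. Hence their moment bounds, and the convergence of $u/k$ and $s$, pass from $T_1$ to $\Sigma$. It follows that
\[
\Vol(T_R)=(1+o(1))\Vol(\Sigma)\int_{-R}^Re^{-3t^2/2}\,dt .
\]
Use \eqref{eq:cover} and let $R\to\infty$.

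(d) The variable $z$ converges in law on $\Sp$ to a Gaussian. So for suitable constants $c_1,C_1>0$, the set $B=\{|p_2|\ge2c_1,\ |z|\le C_1,\ u\le1000k\}$ fills at least half of $\Sp$. Fix $R$ so that $T_R$ fills at least three quarters. The $z$-component of $N$ is $O(|z|^2r^{-2}+\varepsilon)$. Hence $z$ changes by $o(1)$ along any normal segment of $T_R$ that meets $B$. Now project $B\cap T_R$ to $\Sigma$ and use (a).
\end{proof}

\subsection*{The Jacobi operator on symmetric functions}

\begin{lemma}\label{lem:gap}
For large $n$ we have $Q(w)\ge C^{-1}n^{-1}\int_\Sigma w^2$ for all $w\in\cO$.
\end{lemma}

\begin{proof}
\emph{Step 1: all eigenvalues but one.} Let $\chi$ be an even cutoff supported in $(-R,R)$, with $0\le\chi\le1$, $\chi=1$ on $[-R/2,R/2]$ and $|\chi'|\le4/R$. For $w\in\cO$ define an odd $G$-invariant function $W$ on $\Sp$ by
\[
W(\Psi(X,t))=w(X)\,(1+s(X))^{1/4}\chi(t),
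\]
and by $W=0$ outside $T_R$. Lemma~\ref{lem:tube}(a) and \eqref{eq:s} give
\begin{equation}\label{eq:W}
\begin{aligned}
\int_\Sp W^2&\ge\bigl(\sqrt{2\pi}-CR^{-2}-o(1)\bigr)\int_\Sigma w^2,\\
\int_\Sp|\nabla W|^2&\le\bigl(\sqrt{2\pi}+o(1)\bigr)\int_\Sigma|\nabla w|^2+\bigl(CR^{-2}+o(1)\bigr)\int_\Sigma w^2 .
\end{aligned}
\end{equation}

On $T_R$ put $p_0(\Psi(X,t))=t\,|DP(X)|$. Then $|p-p_0|\le C_R(r+\varepsilon r^3)$. By \eqref{eq:moments}, the $L^2(T_R)$ norm of $p-p_0$ is $o(\|p_1\|_{L^2(\Sp)})$. The function $p_0$ is odd in $t$, while $W$ is even and the Jacobian is even up to a factor $1+o(1)$. Therefore, uniformly in $w$,
\[
\Bigl|\int_\Sp Wp\Bigr|\le o(1)\,\|W\|_{L^2}\|p_1\|_{L^2}.
\]

Now impose the single linear condition $\int_\Sp Wp_2=0$. Then $W$ is almost orthogonal to $p_1$, and $p_1\perp p_2$. By symmetry, all other spherical harmonics in $W$ have degree at least $5$, and so have eigenvalue at least $5$ on $\Sp$. Hence $\int|\nabla W|^2\ge(5-o(1))\int W^2$. Fixing $R$ large in \eqref{eq:W}, we get $\int_\Sigma|\nabla w|^2\ge\frac92\int_\Sigma w^2$. Since $S\le5/2$, this gives $Q(w)\ge\int_\Sigma w^2$.

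If $l=0$, the condition is empty and the lemma follows. If $l\ge1$, we have shown that the second eigenvalue of $-J$ on $\cO$ is at least $1$.

\emph{Step 2: the remaining eigenvalue.} Let $l\ge1$, and put
\[
\varphi=-\sqrt k\,\frac{\partial_aP}{|DP|}\in\cO,\qquad\psi=-\sqrt k\,\frac{p_2}{|DP|}.
\]
Since $k/u$ is bounded, $|\psi|\le C|z|^3$. Lemma~\ref{lem:tube}(d) gives $\E_\Sigma\psi^2\ge C^{-1}$. Lemmas~\ref{lem:formal}(d) and \ref{lem:tube}(c) give $\E_\Sigma(\varphi-\psi)^2\to0$.

As $a$ varies, the hypersurface $\{P=0\}\cap\Sp$ moves with normal speed $\varphi/\sqrt k=O(r)$. Formula \eqref{eq:H} holds for every $a$. Differentiate it along this motion, and use \eqref{eq:a} and Lemma~\ref{lem:formal}(a),(b). The result is
\[
J\varphi=(\partial_a\lambda)\,r^{-2}\psi+O(\varepsilon^{K-1})=-(128c_*+o(1))\,\varepsilon^2\sqrt{k/u}\;\psi+O(\varepsilon^{K-1}).
\]
The bounded function $k/u$ tends to $1/728$ in measure, and $\E_\Sigma\psi^4\le C$. With $c_2=128c_*/\sqrt{728}$ we obtain
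\[
\|J\varphi+c_2\varepsilon^2\varphi\|_{L^2}=o(\varepsilon^2)\,\|\varphi\|_{L^2}.
\]
So $-J$ has an eigenvalue $(c_2+o(1))\varepsilon^2$ on $\cO$. By Step 1 it is the lowest one, and $\varepsilon^2\ge1/n$.
\end{proof}

\subsection*{Conclusion}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Take $b$ from Lemma~\ref{lem:geom}, then $K_0$ from Proposition~\ref{prop:flow}, and then an integer $K\ge2K_0+4$. These are absolute constants. For large $n$, Lemmas~\ref{lem:geom}, \ref{lem:tube}(b) and \ref{lem:gap} verify the hypotheses of the proposition. We obtain a minimal immersion $X_\infty:\Sigma\to\Sp$ with
\begin{equation}\label{eq:final}
S=s+O(n^{-1/2}),\qquad\|A\|\le Cn^{-1/4}.
\end{equation}

Suppose that $X_\infty(X)=X_\infty(X')$. Then $|X-X'|=O(n^{-2})$. Project the short arc from $X$ to $X'$ onto $\Sigma$, using Lemma~\ref{lem:tube}(a). This shows that their intrinsic distance is $O(n^{-2})$, in the original metric and hence in the final one. A geodesic of the final metric has curvature at most $1$ in $\R^{n+2}$, so one this short cannot close up. Thus $X=X'$, and $X_\infty$ is an embedding.

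Let $M_n=n^{-1/2}X_\infty(\Sigma)$. The estimate for $\max S$ follows from \eqref{eq:final} and Lemma~\ref{lem:geom}. Since $s\to2$ in measure, $S$ is not constant, and $M_n$ is not isoparametric.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:more} and Corollary~\ref{cor}}]
We keep the radius $\sqrt n$, and write $\E$ for the average over $X_\infty(\Sigma)$. Part (a) follows from \eqref{eq:final} and the Gauss equation. In this scale it gives $\operatorname{Ric}\ge1-o(1)$. Part (b) follows from Lemma~\ref{lem:tube}(c), because the volume of an equator divided by $\Vol(\Sp)$ tends to $1/\sqrt{2\pi}$.

For (c), let $\E f^2=1$. Since $\operatorname{Ric}\ge1/2$, the Bakry--\'Emery inequality~\cite{BE} gives $\E(f^2\log f^2)\le4\,\E|\nabla f|^2$. By Jensen's inequality,
\[
\E\bigl((S-2)f^2\bigr)\le\tfrac14\E(f^2\log f^2)+\tfrac14\log\E\,e^{4(S-2)}\le\E|\nabla f|^2+o(1).
\]
So the top eigenvalue of $\Delta+S$ is at most $2+o(1)$. The constant function gives the reverse inequality. This proves (c).

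For (d), suppose that $f\ne0$ is an eigenfunction with eigenvalue in $(0,1]$, orthogonal to the coordinate functions. Bochner's formula gives $\E|\nabla^2f|^2\le o(1)\,\E|\nabla f|^2$. Regard $V=\nabla f$ as a map to $\R^{n+2}$. It has mean zero because $\Delta X=-X$, and
\[
\E|dV|^2=\E\bigl(|\nabla^2f|^2+|A\nabla f|^2+|\nabla f|^2/n\bigr)\le o(1)\,\E|V|^2 .
\]
This contradicts the Lichnerowicz bound $\lambda_1\ge1/2$, and (d) follows.

The corollary is obtained by applying (b) and (c) to $M_n$.
\end{proof}

\section{Concluding remarks and related problems}\label{sec:concl}

The ratio $14/13$ between the maximum and the mean of $S$ has a simple source. At a typical point of $\Sp$ the numbers $|y_i|^2$ fluctuate, and $u\approx728k$. Where they are all equal, $u\approx676k$. A Cartan cubic in dimension $d$ would give the ratio $(d+2)/d$, and there is none with $d>26$.

\begin{problem}
Does $S_*(n)/n$ converge as $n\to\infty$? If so, is the limit $2$, or $28/13$, or some other number?
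\end{problem}

The hypersurface $\Sigma$ also contains points at which only one block is nonzero. There $s=56/n$, so $\min_{M_n}S=O(\sqrt n)$. Our examples therefore do not satisfy the lower bound in Chern's conjecture.

\begin{problem}
For large $n$, is every closed embedded minimal hypersurface of $\Sp^{n+1}(1)$ with $n\le S<3n$ a Clifford hypersurface?
\end{problem}

The cone over $M_n$ is a self-shrinker with one singular point. By Theorem~\ref{thm:more}(b), its entropy tends to $\sqrt3$ and the Gaussian mean of its $|A|^2$ tends to $2$. This is the threshold that Li and Zhao~\cite{LZ} expect to be sharp for self-shrinkers. The curvature of the cone is unbounded at the vertex, so the corresponding pointwise question is not answered here.

\begin{problem}
Is there a smooth properly embedded self-shrinker, other than a hyperplane or a generalized cylinder, with $\sup|A|^2\le2.2$ in the normalization $H+\langle X,N\rangle=0$?
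\end{problem}

\end{document}
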